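\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Random attractors without stochastic calculus]{Random attractors for locally monotone SPDE: a proof without stochastic calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gess, Liu and Schenke that locally monotone stochastic partial differential equations with additive L\'evy noise generate a compact random dynamical system with a random attractor. The stationary nonlinear Ornstein--Uhlenbeck process of the original proof is replaced by an elementary decomposition of the noise on unit intervals. No It\^o formula, ergodic theorem or perfection argument is used. The proof needs no strongly monotone auxiliary operator, requires only second moments of the noise, and reaches the sharp dissipativity threshold.
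\end{abstract}
\maketitle

\section{Introduction}

Random attractors were introduced in \cite{CF94,CDF97,S92} to describe the long time behavior of stochastic partial differential equations (SPDE). In \cite{GLS20}, Gess, Liu and Schenke proved an abstract existence theorem that covers many of the standard models at once, among them the 2D Navier--Stokes equations. The aim of this note is to give a simpler proof of their theorem.

The equation under consideration is
\begin{equation}\label{eq:spde}
dX_t=A(X_t)\,dt+dN_t,
\end{equation}
where $A$ is locally monotone on a Gelfand triple $V\subseteq H\subseteq V^*$ and $N$ is a square integrable L\'evy process in $H$. The first result concerns the flow.

\begin{thm*}[Theorem \ref{thm:gen} below]
If $V\subseteq H$ is compact and $A$ satisfies the hemicontinuity, local monotonicity, coercivity and growth conditions of Section \ref{sec:frame}, then \eqref{eq:spde} generates a continuous random dynamical system $S$.
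\end{thm*}

The second is the main theorem of \cite{GLS20}, under weaker hypotheses (see Remark \ref{rem:compare}).

\begin{thm*}[Theorem \ref{thm:main} below]
Under the same conditions $S$ is compact. If the coercivity is superquadratic, or quadratic and strictly dissipative, then $S$ has a random attractor that attracts all tempered sets.
\end{thm*}

The difficulty is that $N$ does not take values in $V$, so it cannot be subtracted from $X$. In \cite{GLS20} one subtracts instead a strictly stationary solution of $du=\sigma M(u)\,dt+dN$, with $M$ strongly monotone. That route requires the well-posedness theory of SPDE with jumps, a pullback limit, a perfection theorem, It\^o's formula for $\|u\|_H^p$, Birkhoff's theorem and a conjugation of cocycles.

We observe that very little of this structure is needed. It is enough to write the noise path, on a bounded interval, as
\[
N=u+\int g\,dt,\qquad u\in L^\alpha(V)\ \text{c\`adl\`ag in }H,\qquad g\in L^{\alpha/(\alpha-1)}(V^*).
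\]
We call this a \emph{splitting}. The flow is defined by \eqref{eq:spde} itself and the splitting only serves to estimate it. Hence the splitting need not be stationary, unique or even measurable in $\omega$, and no equation has to link $g$ to $u$. This has three consequences.
\begin{enumerate}
\item Splittings can be obtained as weak limits of an implicit Euler scheme, with no nonlinearity to identify in the limit.
\item The set of paths that have splittings is shift invariant by its definition, so there is nothing to perfect.
\item We may use a different damping on each interval. With $\sigma=k^3$ on $[-k,-k+1]$, every unit step in the remote past shrinks the norm by a fixed factor, up to an error $Ck^3$. The Borel--Cantelli lemma then takes the place of the ergodic theorem.
\end{enumerate}
Apart from textbook facts, the only result we quote is a deterministic existence theorem of Liu and R\"ockner \cite{LR13}, on which \cite{GLS20} also relies.

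\subsection*{Literature}
Subtracting a strongly damped Ornstein--Uhlenbeck process goes back to Crauel and Flandoli \cite{CF94}. Attractors for monotone equations with spatially regular noise were obtained in \cite{GLR11}, and the stationary nonlinear Ornstein--Uhlenbeck process is due to Gess \cite{G13a}. A nonstationary auxiliary process was used in \cite{LR13} to prove well-posedness on bounded intervals. Implicit Euler schemes for monotone SPDE and their energy estimates are classical, see e.g.\ \cite{GM05}.

Several of our steps are borrowed. Lemma \ref{lem:energy} is the coercivity computation of \cite[Section 4]{GLS20} with sharper constants. The idea of deducing compactness of the flow from coercivity is taken from \cite{G13b}. The last step is the usual limit set argument of \cite{CF94,CDF97}, and obtaining measurability from uniqueness by the Lusin--Souslin theorem is a standard device.

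Later work on locally monotone equations treats multiplicative fractional noise \cite{CG23,SZ26}. Shen and Zhou \cite{SZ26} also derive contraction estimates on unit intervals. They use Young integration for drivers of H\"older exponent above $1/2$, which excludes Wiener and jump noise.

\subsection*{Overview}
Section \ref{sec:frame} contains the assumptions. Splittings are constructed in Section \ref{sec:split}, the flow in Section \ref{sec:gen} and the attractor in Section \ref{sec:attr}. Section \ref{sec:ex} discusses examples and sharpness. The quoted results are stated in Appendix \ref{app:pde}, and the terminology of random dynamical systems is fixed in Appendix \ref{app:rds}.

\section{Main framework}\label{sec:frame}

Let $V\subseteq H\subseteq V^*$ be a Gelfand triple, with $H$ a real separable Hilbert space and $V$ a reflexive Banach space, embedded densely and continuously. The norms of $V$, $H$, $V^*$ are denoted by $\|\cdot\|$, $|\cdot|$, $\|\cdot\|_*$. We write $\ip{\cdot}{\cdot}$ for both the duality and the inner product, and fix $\lambda>0$ with $\lambda|v|^2\le\|v\|^2$ on $V$.

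Since $H$ is dense in $V^*$, both $V^*$ and $V$ are separable. We extend $\|\cdot\|$ and $|\cdot|$ to $V^*$ by $+\infty$. By reflexivity, the extensions are weakly sequentially lower semicontinuous on $V^*$. In particular, Borel subsets of $V$ are Borel in $H$ and in $V^*$.

Fix $\alpha\ge2$ and $\beta\ge0$ with $\beta(\alpha-1)\le2$, and put $\alpha'=\alpha/(\alpha-1)$. Let $A:V\to V^*$ be Borel, extended by zero to $H$. We assume that there are $\gamma>0$ and $C,K,\kappa\ge0$ such that, for all $v,v_1,v_2\in V$:
\begin{enumerate}
\item[(A1)] The function $s\mapsto\ip{A(v_1+sv_2)}{v}$ is continuous on $\R$.
\item[(A2)] $2\ip{A(v_1)-A(v_2)}{v_1-v_2}\le(C+\eta(v_1)+\rho(v_2))|v_1-v_2|^2$, where $\eta,\rho:V\to\R_+$ are measurable and locally bounded.
\item[(A3)] $2\ip{A(v)}{v}\le-\gamma\|v\|^\alpha+K|v|^2+C$.
\item[(A4)] $\|A(v)\|_*^{\alpha'}\le C(1+\|v\|^\alpha)(1+|v|^\beta)$.
\item[(A5)] $V$ is compactly embedded in $H$.
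\item[(A6)] For $\phi\in\{\eta,\rho\}$ we have $\phi(v_1+v_2)\le C(\phi(v_1)+\phi(v_2))$ and $\phi(v)\le C(1+\|v\|^\alpha)(1+|v|^\kappa)$.
\end{enumerate}

Let $\Omega$ be the set of c\`adl\`ag paths $\omega:\R\to H$ with $\omega_0=0$, and let $\cF$ be generated by the evaluations $N_t(\omega)=\omega_t$. The shifts are $(\theta_s\omega)_t=\omega_{s+t}-\omega_s$. On the probability measure $\PP$ we assume:
\begin{enumerate}
\item[(N)] $N$ is a centered two-sided L\'evy process with $q:=\E|N_1|^2<\infty$.
\end{enumerate}
Then the shifts preserve $\PP$. We denote by $\bar\cF_s^t$ the $\sigma$-algebra generated by the null sets and the increments of $N$ on $[s,t]$. The letter $C$ stands for constants whose value may vary.

For a compact interval $I$, let $\cX(I)$ be the set of c\`adl\`ag functions $X:I\to H$ with $\int_I\|X_t\|^\alpha dt<\infty$. By (A4), $A(X)\in L^{\alpha'}(I;V^*)$ for all $X\in\cX(I)$.

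\begin{defn}
Let $\omega\in\Omega$ and $x\in H$. A \emph{solution} of \eqref{eq:spde} on $[s,b]$, driven by $\omega$ and starting from $x$, is a function $X\in\cX([s,b])$ with
\[
X_t=x+\int_s^tA(X_r)\,dr+\omega_t-\omega_s,\qquad t\in[s,b].
\]
\end{defn}

\begin{rem}\label{rem:compare}
Conditions (A1)--(A6) are assumed in \cite[Theorems 4.1 and 5.1]{GLS20}. That paper also assumes the existence of a strongly monotone operator $M$ (its condition (V)) and moments of the L\'evy measure up to order four, which imply $q<\infty$. For the attractor in the case $\alpha=2$ it requires $K<\gamma\lambda/4$, where we require $K<\gamma\lambda$.
\end{rem}

\section{Splittings of the noise}\label{sec:split}

\begin{defn}
A \emph{splitting} of $\omega\in\Omega$ on $I=[a,b]$ is a pair $(u,g)\in\cX(I)\times L^{\alpha'}(I;V^*)$ such that
\[
\omega_t-\omega_a=u_t-u_a+\int_a^tg_r\,dr,\qquad t\in I.
\]
\end{defn}

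The next theorem is the only place where the independence of the increments is used.

\begin{thm}[Existence of splittings]\label{thm:split}
Assume \textup{(N)} and let $\sigma\ge1$, $R>0$. Outside an event of probability at most $q/R$, the path $N$ has a splitting on $[0,1]$ with
\begin{equation}\label{eq:split}
\sup_{0\le t\le1}|u_t|^2\le R,\qquad\int_0^1\|u_t\|^\alpha dt\le\frac R\sigma,\qquad\int_0^1\|g_t\|_*^{\alpha'}dt\le\sigma R.
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: a discrete splitting.} Fix $n\in\N$ and put $h=1/n$, $\Delta_j=N_{jh}-N_{(j-1)h}$. The function $\|\cdot\|^\alpha$ is proper, convex and lower semicontinuous on $H$. Hence, for each $y\in H$,
\[
v\mapsto\tfrac12|v-y|^2+\tfrac{h\sigma}{\alpha}\|v\|^\alpha
\]
has a unique minimizer $J(y)\in V$, and $J$ is $1$-Lipschitz on $H$ \cite{M65}. Clearly $J(0)=0$. Set $v_0=0$ and, for $1\le j\le n$,
\[
v_j=J(v_{j-1}+\Delta_j),\qquad hg_j=v_{j-1}+\Delta_j-v_j.
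\]
Compare the minimizer $v_j$ with $v_j+\ve w$, where $w\in V$ and $\ve>0$, using $\|v_j+\ve w\|\le\|v_j\|+\ve\|w\|$. Compare it also with $(1\pm\ve)v_j$. Letting $\ve\downarrow0$ gives, respectively,
\begin{equation}\label{eq:opt}
\|g_j\|_*\le\sigma\|v_j\|^{\alpha-1},\qquad\ip{g_j}{v_j}=\sigma\|v_j\|^\alpha.
\end{equation}
Therefore $|v_j|^2+2h\sigma\|v_j\|^\alpha\le|v_j+hg_j|^2=|v_{j-1}+\Delta_j|^2$, and by summation
\begin{equation}\label{eq:disc}
|v_j|^2+2h\sigma\sum_{i\le j}\|v_i\|^\alpha\le Y_j:=\sum_{i\le j}\bigl(2\ip{v_{i-1}}{\Delta_i}+|\Delta_i|^2\bigr).
\end{equation}
The increment $\Delta_i$ is centered, satisfies $\E|\Delta_i|^2=qh$, and is independent of $\Delta_1,\dots,\Delta_{i-1}$, of which $v_{i-1}$ is a Lipschitz function. So $Y$ is a nonnegative submartingale with $\E Y_n=q$. By Doob's inequality, the event $E_n=\{\max_jY_j>R\}$ has probability at most $q/R$. By Fatou's lemma, so does $\liminf_nE_n$.

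\emph{Step 2: the limit.} Fix $\omega\notin\liminf_nE_n$, and consider only the infinitely many $n$ with $\omega\notin E_n$. Put $v^n_t=v_j$ and $g^n_t=g_j$ for $(j-1)h\le t<jh$, and $v^n_1=v_n$. By \eqref{eq:opt}, \eqref{eq:disc} and $\alpha'\le2$, the pairs $(v^n,g^n)$ satisfy the three bounds \eqref{eq:split}. Moreover, for each $t\in[0,1]$,
\[
v^n_t=\omega_{t_n}-\int_0^{t_n}g^n_r\,dr\qquad\text{for some }t_n\in[t,t+h].
\]
Along a subsequence, $g^n$ converges weakly in $L^{\alpha'}(0,1;V^*)$ to some $g$. Since $\omega$ is right-continuous, it follows that for every $t$, weakly in $V^*$,
\[
v^n_t\rightharpoonup u_t:=\omega_t-\int_0^tg_r\,dr.
\]
By lower semicontinuity and Fatou's lemma, $(u,g)$ satisfies \eqref{eq:split}.

\emph{Step 3: $u$ is almost surely c\`adl\`ag in $H$.} Take an orthonormal basis of $H$ contained in $V$, and let $P_m$ be the orthogonal projection onto the span of its first $m$ elements. Then $q_m:=\E|N_1-P_mN_1|^2\to0$. Apply Steps 1 and 2 to the L\'evy process $N-P_mN$, with $\sigma=1$ and $R_m=\sqrt{q_m}+1/m$. The exceptional events have probability at most $\sqrt{q_m}$. So, almost surely, for infinitely many $m$ there is $g^m\in L^{\alpha'}(0,1;V^*)$ with
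\[
u^m:=\omega-P_m\omega-\int_0^\cdot g^m_r\,dr\in L^\alpha(0,1;V),\qquad\sup_t|u^m_t|^2\le R_m.
\]
The function $u-u^m-P_m\omega=\int_0^\cdot(g^m_r-g_r)\,dr$ lies in $L^\alpha(0,1;V)$, so it is continuous in $H$ by Theorem \ref{thm:chain}. Hence the functions $u-u^m$ are c\`adl\`ag in $H$, and so is their uniform limit $u$.
\end{proof}

\section{Generation of random dynamical systems}\label{sec:gen}

\begin{thm}[Generation]\label{thm:gen}
Assume \textup{(A1)--(A6)} and \textup{(N)}. There are a shift invariant set $\Omega_0\in\cF$ of full measure and a continuous random dynamical system $S$ with the following properties.
\begin{enumerate}
\item[(i)] For all $\omega\in\Omega_0$, $x\in H$ and $s<b$, the function $S(\cdot,s;\omega)x$ is the unique solution on $[s,b]$ starting from $x$. The random variable $S(t,s;\cdot)x$ is $\bar\cF_s^t$-measurable.
\item[(ii)] For all $\omega\in\Omega$, $S(t,s;\omega)x$ is c\`adl\`ag in $t$ and right-continuous in $s$. It is Lipschitz in $x$ on bounded sets, locally uniformly in $s,t$.
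\end{enumerate}
\end{thm}

If $(u,g)$ is a splitting of $\omega$, then $X$ is a solution starting from $x$ at time $s$ if and only if $Z=X-u$ belongs to $\cX([s,b])$ and satisfies
\begin{equation}\label{eq:Z}
Z_t=x-u_s+\int_s^t\bigl(A(Z_r+u_r)+g_r\bigr)\,dr.
\end{equation}
All our bounds on $Z$ come from one inequality. For $w\in V$ and $g\in V^*$, put
\[
F(w,g)=(1+|w|^2)(1+\|w\|^\alpha)+\|g\|_*^{\alpha'}.
\]

\begin{lem}\label{lem:energy}
For each $\ve>0$ there is $C_\ve$ such that, for all $z,w\in V$ and $g\in V^*$,
\[
2\ip{A(z+w)+g}{z}\le-(\gamma-\ve)\|z\|^\alpha+\bigl(K+\ve+C_\ve\|w\|^\alpha\bigr)|z|^2+C_\ve F(w,g).
\]
\end{lem}

\begin{proof}
With $v=z+w$, the left-hand side equals $2\ip{A(v)}{v}-2\ip{A(v)}{w}+2\ip gz$. Bound the first term by (A3). Let $0<\delta<\min(\gamma,1)$. Since $\beta(\alpha-1)\le2$, we have $(1+|v|^\beta)^{\alpha-1}\le C(1+|v|^2)$. So (A4) and Young's inequality give
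\begin{align*}
2|\ip{A(v)}{w}|&\le\delta(1+\|v\|^\alpha)+C_\delta(1+|v|^2)\|w\|^\alpha,\\
2|\ip gz|&\le\delta\|z\|^\alpha+C_\delta\|g\|_*^{\alpha'}.
\end{align*}
Now insert $\|v\|^\alpha\ge(1-\delta)\|z\|^\alpha-C_\delta\|w\|^\alpha$ and $|v|^2\le(1+\delta)|z|^2+C_\delta|w|^2$, and take $\delta$ small.
\end{proof}

Uniqueness does not involve the noise. If $X,Y\in\cX([s,b])$ and $X-Y$ is a primitive of $A(X)-A(Y)$, then Theorem \ref{thm:chain}, (A2) and Gronwall's lemma yield
\begin{equation}\label{eq:diff}
|X_t-Y_t|^2\le|X_s-Y_s|^2\exp\int_s^t\bigl(C+\eta(X_r)+\rho(Y_r)\bigr)\,dr.
\end{equation}
The integral is finite by (A6).

\begin{lem}\label{lem:path}
Suppose that $\omega$ has a splitting on $[a,b]$. For all $s\in[a,b)$ and $x\in H$ there is a unique solution $X^x$ on $[s,b]$ starting from $x$. For $|x|,|y|\le R$,
\begin{equation}\label{eq:bounds}
\sup_t|X^x_t|^2+\int_s^b\|X^x_t\|^\alpha dt\le C,\qquad\sup_t|X^x_t-X^y_t|\le C|x-y|,
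\end{equation}
where $C$ depends on $R$ and the splitting, but not on $s$.
\end{lem}

\begin{proof}
Let $\bar u_t=u_t$ if $u_t\in V$ and $\bar u_t=0$ otherwise, so that $\bar u=u$ almost everywhere. Take a Borel version of $g$ and put
\[
B(t,z)=A(z+\bar u_t)+g_t,\qquad f(t)=C\,F(\bar u_t,g_t),
\]
with $C$ large, depending on $\sup_t|u_t|$. Then $f\in L^1(a,b)$, and $B$ satisfies the hypotheses of Theorem \ref{thm:LR}. Indeed, (H1) follows from (A1). Condition (H2), with constant multiples of $\eta$ and $\rho$, follows from (A2) and (A6). Condition (H3) is Lemma \ref{lem:energy} with $\ve=\gamma/2$, and (H4) follows from (A4). Thus \eqref{eq:Z} has a solution $Z$, and we set $X^x=Z+u$.

By Theorem \ref{thm:chain} and (H3),
\[
\frac{d}{dt}|Z_t|^2+\frac\gamma2\|Z_t\|^\alpha\le f(t)(1+|Z_t|^2),
\]
so Gronwall's lemma gives the first bound in \eqref{eq:bounds}. Uniqueness and the second bound follow from \eqref{eq:diff} and (A6).
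\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $\Omega_0$ be the set of paths that have a splitting on every compact interval. It is shift invariant and contains the zero path.

Any solution $X$ provides the splitting $(X,-A(X))$. By Lemma \ref{lem:path}, a path therefore has a splitting on an interval if and only if a solution starting from $0$ exists on that interval. Solutions on adjacent intervals can be concatenated. Hence $\omega\in\Omega_0$ as soon as $\omega$ has a splitting on each $[k,k+1]$, $k\in\mathbb Z$. This holds almost surely, by Theorem \ref{thm:split} with $R\to\infty$.

For $\omega\in\Omega_0$, let $S(t,s;\omega)x$ be the value at time $t$ of the solution starting from $x$ at time $s$. For $\omega\notin\Omega_0$, put $S(t,s;\omega)=S(t,s;0)$. The flow and cocycle identities hold for every $\omega$, by uniqueness. Assertion (ii) follows from Lemma \ref{lem:path}. For right-continuity in $s$, note that $S(t,s;\omega)x=S(t,s';\omega)S(s',s;\omega)x$ and that $S(s',s;\omega)x\to x$ as $s'\downarrow s$.

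It remains to prove measurability. For $T>0$, the spaces $D([0,T];H)$ and $D([0,T];V^*)$ of c\`adl\`ag paths, with the $\sigma$-algebras generated by the evaluations, are standard Borel spaces \cite[Chapter 3]{EK86}. The map $(t,X)\mapsto X_t$ is jointly measurable. By Fubini's theorem, $\cX([0,T])$ is a Borel subset of the first space, and
\[
\Psi_T:\cX([0,T])\to D([0,T];V^*),\qquad\Psi_T(X)=X-\int_0^\cdot A(X_r)\,dr,
\]
is a Borel map. It is injective by \eqref{eq:diff}. By Theorem \ref{thm:LS}, its range is Borel and its inverse is a Borel map.

Now $\omega\in\Omega_0$ if and only if $(\theta_{-n}\omega)|_{[0,2n]}$ lies in the range of $\Psi_{2n}$ for all $n\in\N$. So $\Omega_0\in\cF$. For $\omega\in\Omega_0$ and $T\ge t-s$,
\[
S(t,s;\omega)x=\Bigl(\Psi_T^{-1}\bigl(x+(\theta_s\omega)|_{[0,T]}\bigr)\Bigr)_{t-s}.
\]
This formula shows joint measurability in $(t,s,\omega,x)$. With $T=t-s$ it shows $\bar\cF_s^t$-measurability.
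\end{proof}

\begin{rem}
If $u$ is the stationary process of \cite{GLS20}, then $(u,-\sigma M(u))$ is almost surely a splitting on every compact interval, and \eqref{eq:Z} is the transformed equation of that paper. By uniqueness, the cocycle constructed there coincides with $S$ on a set of full measure.
\end{rem}

\section{Existence of a random attractor}\label{sec:attr}

Let $\cD$ be the class of all tempered families of nonempty subsets of $H$.

\begin{thm}\label{thm:main}
Assume \textup{(A1)--(A6)} and \textup{(N)}, and let $S$ be as in Theorem \ref{thm:gen}.
\begin{enumerate}
\item[(i)] The cocycle $S$ is compact.
\item[(ii)] If $\alpha>2$, or if $\alpha=2$ and $K<\gamma\lambda$, then $S$ has a random $\cD$-attractor $\cA$, and $\cA\in\cD$.
\end{enumerate}
\end{thm}

We first show that the flow is absorbed by balls of polynomial size.

\begin{prop}[Bounded absorption]\label{prop:abs}
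Under the hypotheses of Theorem \ref{thm:main}\textup{(ii)} there are $c>0$ and a shift invariant set $\Omega_1\in\cF$ of full measure such that, for each $\omega\in\Omega_1$ and some $m=m(\omega)\in\N$,
\begin{equation}\label{eq:abs}
|S(t,s;\omega)x|\le m\bigl(e^{-c(t-s)}|x|+|t|^3\bigr)\qquad\text{for all }s\le t\le-m,\ x\in H.
\end{equation}
\end{prop}

\begin{proof}
There are $\ve,c>0$ with $-(\gamma-\ve)\|z\|^\alpha+(K+\ve)|z|^2\le-4c|z|^2+C$ on $V$. This follows from $K<\gamma\lambda$ if $\alpha=2$, and from Young's inequality if $\alpha>2$. By Lemma \ref{lem:energy} and Theorem \ref{thm:chain}, every solution of \eqref{eq:Z} then satisfies
\begin{equation}\label{eq:diss}
\frac{d}{dt}|Z_t|^2\le\bigl(-4c+C_1\|u_t\|^\alpha\bigr)|Z_t|^2+C_1F(u_t,g_t),
\end{equation}
with $C_1$ independent of the splitting.

Apply Theorem \ref{thm:split} to $\theta_{-k}\omega$, with $R=k^2$ and $\sigma=k^3$. Since $\sum_kq/k^2<\infty$, for almost every $\omega\in\Omega_0$ there is an integer $k_0\ge C_1/(2c)$ such that, for all $k\ge k_0$, the path $\omega$ has a splitting on $I_k=[-k,-k+1]$ with
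\[
\sup_{I_k}|u_t|\le k,\qquad C_1\int_{I_k}\|u_t\|^\alpha dt\le\frac{C_1}k\le2c,\qquad\int_{I_k}F(u_t,g_t)\,dt\le5k^5.
\]
For $s\le t$ in $I_k$, Gronwall's lemma and \eqref{eq:diss} give $|Z_t|^2\le e^{2c-4c(t-s)}|Z_s|^2+Ck^5$. Taking square roots and adding $u$ back, we obtain
\begin{equation}\label{eq:step}
|S(t,s;\omega)x|\le e^{c-2c(t-s)}|x|+Ck^3.
\end{equation}

Now let $s\le t\le-k_0$, and cut $[s,t]$ at the integers. On a piece of length $\ell$, the factor in \eqref{eq:step} equals $e^{-c\ell}$ if $\ell=1$, and is at most $e^ce^{-c\ell}$ in any case. At most two pieces have $\ell<1$. The error made in $I_k$ is propagated for a time of at least $k-1-|t|$. Iterating \eqref{eq:step} thus yields
\[
|S(t,s;\omega)x|\le e^{2c}e^{-c(t-s)}|x|+C\sum_{k>|t|}k^3e^{-c(k-|t|)}.
\]
As $k\le|t|(1+k-|t|)$, the sum is at most $C|t|^3$. This proves \eqref{eq:abs} for almost every $\omega$.

Let $\Omega_1$ be the set of all $\omega$ that satisfy \eqref{eq:abs} for some $m$. By Theorem \ref{thm:gen}(ii), it suffices to test \eqref{eq:abs} for rational $s,t$ and for $x$ in a countable dense set. So $\Omega_1\in\cF$. If $\omega$ satisfies \eqref{eq:abs} with $m$, then $\theta_\tau\omega$ satisfies it with any integer above $8m+|\tau|$. So $\Omega_1$ is shift invariant.
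\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We fix $\omega$ and omit it from the notation.

(i) Let $s<t$ and let $(x_n)$ be bounded in $H$. By \eqref{eq:bounds} and Fatou's lemma, $\liminf_n\|S(r,s)x_n\|<\infty$ for some $r\in(s,t)$. By (A5), a subsequence of $S(r,s)x_n$ converges in $H$. Since $S(t,r)$ is continuous, the same subsequence of $S(t,s)x_n$ converges.

(ii) Let $\omega\in\Omega_1$. Call a sequence $(s_n,x_n)$ in $\R\times H$ \emph{admissible} if $s_n\to-\infty$ and $e^{cs_n}|x_n|\to0$. Let $\cA_t$ be the set of all limits of $S(t,s_n)x_n$ along admissible sequences. By \eqref{eq:abs}, every admissible sequence satisfies
\begin{equation}\label{eq:limsup}
\limsup_n|S(r,s_n)x_n|\le m|r|^3,\qquad r\le-m.
\end{equation}
Writing $S(t,s_n)=S(t,r)S(r,s_n)$ with $r<\min(t,-m)$ and using (i), we find:
\begin{enumerate}
\item[$(*)$] For every $t$ and every admissible sequence, $S(t,s_n)x_n$ has a subsequence that converges to a point of $\cA_t$.
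\end{enumerate}
In particular $\cA_t\neq\emptyset$. Put $\cA(\omega)=\cA_0$ for $\omega\in\Omega_1$, and $\cA(\omega)=\{0\}$ otherwise. Translating the times $s_n$ preserves admissibility, so $\cA(\theta_t\omega)=\cA_t$ for $\omega\in\Omega_1$. By \eqref{eq:limsup}, $\cA$ is tempered.

\emph{Invariance.} Let $r\le t$. Continuity gives $S(t,r)\cA_r\subseteq\cA_t$. Conversely, let $y=\lim_nS(t,s_n)x_n\in\cA_t$. By $(*)$, a subsequence of $S(r,s_n)x_n$ converges to some $z\in\cA_r$, and then $y=S(t,r)z$.

\emph{Attraction.} Let $D\in\cD$. If $s_n\to-\infty$ and $x_n\in D(\theta_{s_n}\omega)$, then $(s_n,x_n)$ is admissible. By $(*)$, the points $S(0,s_n)x_n$ cannot stay at a positive distance from $\cA_0$. Hence $\cA$ attracts $D$.

\emph{Compactness and measurability.} Let $G_n=S(0,-n)\{x:|x|\le n^4\}$. Invariance and \eqref{eq:limsup} give $\cA_0\subseteq G_n$ for $n\ge m$. On the other hand, by $(*)$, any sequence $y_j\in G_{n_j}$ with $n_j\to\infty$ has a limit point in $\cA_0$. These two facts show that $\cA_0$ is compact and that
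\[
d(y,\cA_0)=\lim_{n\to\infty}d(y,G_n),\qquad y\in H.
\]
By continuity of $S(0,-n)$, the distance $d(y,G_n)$ is a countable infimum of measurable functions of $\omega$. Hence $\omega\mapsto d(y,\cA(\omega))$ is measurable.
\end{proof}

\section{Examples}\label{sec:ex}

By Remark \ref{rem:compare}, every equation that satisfies the hypotheses of \cite{GLS20} is covered, now for square integrable noise. We refer to Section 6 of that paper for applications to fluid dynamics and to other models. Here we only show that the condition on $K$ cannot be relaxed.

\begin{example}
Let $\Lambda\subset\R^d$ be a bounded domain, $H=L^2(\Lambda)$ and $V=H^1_0(\Lambda)$ with $\|v\|=|\nabla v|$. Let $\lambda$ be the first Dirichlet eigenvalue, with eigenfunction $e$. For $\mu\ge0$, the operator $A(v)=\Delta v+\mu v$ satisfies (A1)--(A6) with $\alpha=\gamma=2$, $\beta=0$, $\eta=\rho=0$ and $K=2\mu$. Theorem \ref{thm:main} provides an attractor for all $\mu<\lambda$.

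For $\mu=\lambda$ we have $K=\gamma\lambda$ and $S(t,s;\omega)(ae)=S(t,s;\omega)0+ae$ for all $a\in\R$. So no compact set attracts all the points $ae$, and there is no random $\cD$-attractor.
\end{example}

\appendix

\section{Quoted results}\label{app:pde}

Let $I=[s,b]$. The first result is the chain rule in a Gelfand triple \cite[Proposition 23.23]{Z90}.

\begin{thm}\label{thm:chain}
Let $Z\in L^\alpha(I;V)$ and $\phi\in L^{\alpha'}(I;V^*)$ satisfy $Z_t=Z_s+\int_s^t\phi_r\,dr$ in $V^*$ for all $t\in I$. Then $Z\in C(I;H)$, and $|Z|^2$ is absolutely continuous with derivative $2\ip{\phi}{Z}$.
\end{thm}

The second is \cite[Theorem 1.1(ii)]{LR13}, with the time-dependent coefficient in (H3) allowed by \cite[Remark 1.1(3)]{LR13}.

\begin{thm}\label{thm:LR}
Let $V\subseteq H$ be compact and let $B:I\times V\to V^*$ be Borel. Suppose that there are $\delta>0$, $C\ge0$, a positive $f\in L^1(I)$ and measurable, locally bounded $\eta,\rho:V\to\R_+$ such that, for all $t\in I$ and $v,v_1,v_2\in V$:
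\begin{enumerate}
\item[(H1)] $r\mapsto\ip{B(t,v_1+rv_2)}{v}$ is continuous;
\item[(H2)] $2\ip{B(t,v_1)-B(t,v_2)}{v_1-v_2}\le(f(t)+\eta(v_1)+\rho(v_2))|v_1-v_2|^2$;
\item[(H3)] $2\ip{B(t,v)}{v}\le-\delta\|v\|^\alpha+f(t)(1+|v|^2)$;
\item[(H4)] $\|B(t,v)\|_*^{\alpha'}\le(f(t)+C\|v\|^\alpha)(1+|v|^\beta)$.
\end{enumerate}
Then for every $z\in H$ there is $Z\in C(I;H)\cap L^\alpha(I;V)$ with $Z_t=z+\int_s^tB(r,Z_r)\,dr$ for all $t\in I$.
\end{thm}

The third is the Lusin--Souslin theorem \cite[Corollary 15.2]{K95}.

\begin{thm}\label{thm:LS}
An injective Borel map from a Borel subset of a standard Borel space into a standard Borel space has a Borel range and a Borel inverse.
\end{thm}

\section{Stochastic flows and RDS}\label{app:rds}

We use the notions of \cite[Appendix B]{GLS20}. A \emph{random dynamical system} is a family of maps $S(t,s;\omega):H\to H$, $s\le t$, such that $(t,s,\omega,x)\mapsto S(t,s;\omega)x$ is measurable and, for all $\omega\in\Omega$ and $s\le r\le t$,
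\begin{gather*}
S(s,s;\omega)=\mathrm{id},\qquad S(t,s;\omega)=S(t,r;\omega)S(r,s;\omega),\\
S(t,s;\omega)=S(t-s,0;\theta_s\omega).
\end{gather*}
The last identity is the \emph{cocycle} property. The system is \emph{continuous} if all the maps $S(t,s;\omega)$ are continuous. It is \emph{compact} if, for $s<t$, they send bounded sets to precompact sets.

A family $D=\{D(\omega)\}_{\omega\in\Omega}$ of subsets of $H$ is \emph{tempered} if, for all $\omega$ and all $\delta>0$,
\[
e^{\delta s}\sup\{|x|:x\in D(\theta_s\omega)\}\to0\qquad\text{as }s\to-\infty.
\]
A \emph{random $\cD$-attractor} is a family $\cA$ such that $\omega\mapsto d(y,\cA(\omega))$ is measurable for each $y\in H$ and, for all $\omega$ in one set of full measure:
\begin{enumerate}
\item $\cA(\omega)$ is nonempty and compact;
\item $S(t,s;\omega)\cA(\theta_s\omega)=\cA(\theta_t\omega)$ for all $s\le t$;
\item $\sup_{x\in D(\theta_s\omega)}d(S(0,s;\omega)x,\cA(\omega))\to0$ as $s\to-\infty$, for all $D\in\cD$.
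\end{enumerate}

\end{document}
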